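\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\ep}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\no}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title{Free resolutions for every bigrading on a simple Lie algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
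Two nodes of a Dynkin diagram determine an opposite Schubert variety. Ni and Weyman resolved these varieties for two families of pairs of nodes, in codimensions three and four. We construct free resolutions for every pair of nodes, on every simple Lie algebra and on every simply-laced Kac--Moody algebra with a star-shaped diagram. When the nodes are the tips of two arms the ideals are Gorenstein, and we give a closed formula for their multigraded Betti numbers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Pfaffian complex of Buchsbaum and Eisenbud \cite{BE77} can be read off from the Lie algebra of type $D_n$, graded by its two spinor nodes. Ni and Weyman \cite{NW} placed it in a larger pattern. Their main theorem says that two families of bigradings on simply-laced Lie algebras produce acyclic complexes, of lengths three and four. These complexes resolve opposite Schubert varieties in the big cell.

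In fact any two nodes $i,j$ determine such a variety, namely the complement of the open $P_j^-$-orbit in $G/P_i$. Its codimension is the number of nodes on the path from $i$ to $j$. The length three family has been carried over to Kac--Moody diagrams and used to classify ideals \cite{GNW1,GNW2}, and it is related to self-dual complexes of length four in \cite{CGNW}. For longer paths, Filippini, Ni, Torres and Weyman \cite{FNTW} showed that many of these varieties are residual intersections. Their resolutions are known in the classical types \cite{EN,KU} and have been studied case by case in the minuscule exceptional spaces \cite{FTW}. We know of no general construction.

This paper removes the restrictions on the pair of nodes, on the codimension, and on the cell.
\begin{itemize}
\item For nodes on different arms of a simply-laced star-shaped diagram, of finite type or not, we construct an explicit complex and prove that it is acyclic (Theorem~\ref{thm:main}). It gives the minimal free resolution on every Schubert cell (Corollary~\ref{cor:min}).
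\item If the nodes are the tips of their arms, each multidegree occurs in at most one homological degree, and we compute every multigraded Betti number (Theorem~\ref{thm:betti}). These ideals are Gorenstein. They occur in every codimension $c\ge3$ and need not be licci.
\item All other bigradings on simple Lie algebras are determinantal or are obtained by folding (\S\ref{sec:rest}).
\end{itemize}
For non-extremal nodes we obtain the Betti numbers as homology of explicit complexes of vector spaces, but not in closed form. Diagrams with two branch nodes are not covered by Theorem~\ref{thm:main}.

The construction adjoins two odd vectors to the root lattice and uses the vertex operator representation of \cite{Bor}. At a torus-fixed point, the fiber of our complex is governed by two fermionic screening operators. Such pairs are familiar from conformal field theory \cite{DQ,FS}, and this is why string functions of $\widehat{\mf{sl}}_2$ appear in the Betti numbers.

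We describe the complexes in \S\ref{sec:construction}, and give the Betti numbers with examples in \S\ref{sec:gor}. The calculation with two fermions is done in \S\ref{sec:fermions} and applied in \S\ref{sec:proof} to prove both theorems. The remaining bigradings are treated in \S\ref{sec:rest}.

\section{The general construction}\label{sec:construction}

\subsection{Schubert varieties}
Let $T$ be a Dynkin diagram, possibly of infinite type, whose underlying graph is a tree. Let $\mf g$ be the derived complex Kac--Moody algebra and $G$ its simply-connected minimal group. We write $B,B^-$ for the Borel subgroups, $U,U^-$ for their unipotent radicals, $W$ for the Weyl group and $Q$ for the root lattice. The subgroup $W_k\subset W$ is generated by the simple reflections other than $s_k$, and $P_k,P_k^-$ are the corresponding parabolics. For $\eta\in Q$, let $\deg_k\eta$ be the coefficient of $\alpha_k$. The Birkhoff decomposition $G=\bigsqcup U^-\dot\tau B$ holds over every field of characteristic zero \cite{PK}.

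Fix distinct nodes $i,j$. Let $w=s_j\cdots s_i$ be the product along the path joining them, and put
\[
\lambda(\tau)=\deg_j(\omega_i-\tau\omega_i)\qquad(\tau\in W).
\]
This function is constant on $W_j\tau W_i$ and weakly increasing in the Bruhat order. As we apply the letters of a reduced word, the support of $\omega_i-\tau\omega_i$ grows from $i$ by one adjacent node at a time. Hence $\lambda(\tau)>0$ if and only if $\tau\ge w$.

Let $Y=\operatorname{Spec}R$ be a smooth irreducible variety. Let $g\colon Y\to G$ be a finite product of morphisms into finite-dimensional root or Levi subgroups. The Birkhoff decomposition divides $Y$ into strata indexed by $W$. Let $Z\subset Y$ be the union of the strata with $\lambda(\tau)>0$, and let $I\subset R$ be its radical ideal. We call $g$ \emph{transversal} if
\[
\mf b^-+\im(dg\cdot g^{-1})+\Ad(g)\mf b=\mf g
\]
at every point of $Y$.

The main example is the Schubert cell of $\sigma\in W$. Here $Y=U_\sigma=U\cap\dot\sigma U^-\dot\sigma^{-1}$ and $g(x)=x\dot\sigma$. This is transversal, because the last two summands together contain the Lie algebra of $U$. The ring $R$ is a polynomial ring, multigraded by $Q$, whose variables have the roots of $U_\sigma$ as degrees. In finite type, $\sigma=w_0$ gives the big cell.

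Let $v_i\in V(\omega_i)$ be a highest weight vector. Let $J\subset R$ be generated by the coordinates of $gv_i$ along the top $j$-graded piece of $V(\omega_i)$.

\begin{lem}\label{lem:schubert}
Suppose $g$ is transversal.
\begin{enumerate}
\item $Z$ is empty or has pure codimension $\ell(w)$. It has rational singularities, and the stratum of $w$ is dense in it.
\item $\sqrt J=I$. If $\langle\alpha_k,\alpha_{k'}^\vee\rangle=-1$ for each step $k\to k'$ of the path from $i$ to $j$, then $J=I$ at the generic points of $Z$.
\end{enumerate}
\end{lem}
\begin{proof}
Near a point in the stratum of $\tau$ we can write $gB=b^-x\dot\tau B$, with $b^-$ in the completion of $U^-$ and $x\in U_\tau$, both depending algebraically on the point \cite[\S4.5]{Kas}. Transversality says that $x$ is a smooth morphism there. It is compatible with the strata and with $J$, so we may assume $Y=U_\tau$.

Now $Z$ is open in a Richardson variety. Such an intersection is irreducible of the expected codimension \cite[Lemma 7.3.10]{Kum}, and it has rational singularities \cite{KS}. This gives (1).

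The vector $\dot\tau v_i$ has nonzero top component exactly when $\lambda(\tau)=0$, so $\sqrt J=I$. For the last claim take $\tau=w$, and write $w=s_{k_m}\cdots s_{k_1}$. The roots of $U_w$ are $\alpha_{k_r}+\dots+\alpha_{k_m}$ for $1\le r\le m$. Their root vectors send $\dot wv_i$ to nonzero vectors of the weights $s_{k_{r-1}}\cdots s_{k_1}\omega_i$, which lie in the top piece. So $J$ contains $m$ functions with independent linear terms.
\end{proof}

\subsection{A Lorentzian lattice}
Until \S\ref{sec:rest} we assume that $T$ is simply-laced and \emph{star-shaped}, meaning that it has exactly one branch node. Choose two arms, and number the path joining their tips $1,2,\dots,c$. Let $u$ be the number of the branch node, so that $1<u<c$.

Extend the form on $Q$ to $\Lambda=Q\oplus\mathbb Z\ep\oplus\mathbb Z\ep'$ by
\[
(\ep,\ep)=(\ep',\ep')=1,\quad(\ep,\ep')=0,\quad(\ep,\eta)=\deg_1\eta,\quad(\ep',\eta)=-\deg_c\eta\qquad(\eta\in Q).
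\]
The group $W$ acts on $\Lambda$ by reflections, and $\ep-\tau\ep=\omega_1-\tau\omega_1$. In particular
\begin{equation}\label{eq:pos}
(\tau\ep,\ep')=\deg_c(\omega_1-\tau\omega_1)\ge0\qquad(\tau\in W).
\end{equation}
For $0\le k\le c$ put
\[
\ep_k=\ep-\alpha_1-\dots-\alpha_k,\qquad\delta=\ep_c-\ep',\qquad\ep'_k=\ep_k-\delta,\qquad
\kappa=\sum_{k<u}\ep_k+\sum_{k\ge u}\ep'_k.
\]
The $\ep_k$ are orthonormal, and $\delta$ is isotropic and orthogonal to them. One checks that
\[
(\kappa,Q)=0,\qquad(\kappa,\ep)=(\kappa,\ep')=1,\qquad(\kappa,\kappa)=c+1.
\]
The basis vectors of $\Lambda$ other than $\alpha_u$ span the sum of $\mathbb Z^{c+1}$ and some root lattices of type $A$, which is positive definite. The isotropic vector $\delta$ pairs nontrivially with the neighbors of $u$ off the path. Therefore $\Lambda$ is nondegenerate of signature $(|T|+1,1)$.

Let $V=\bigoplus_{\beta\in\Lambda}S\otimes e^\beta$ be the lattice vertex superalgebra, with vacuum $\one=e^0$. Here $S$ is the symmetric algebra on the elements $\mu(-n)$ of degree $n$, for $\mu\in\Lambda_\CC$ and $n>0$. The operator $\mu(n)$ is the derivation with $[\mu(n),\nu(-n)]=n(\mu,\nu)$. The basic vertex operators are
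\begin{gather*}
\mathcal Y(e^\mu,z)(f\otimes e^\beta)=\pm z^{(\mu,\beta)}\Gamma_\mu(z)f\otimes e^{\beta+\mu},\\
\Gamma_\mu(z)=\exp\Big(\sum_{n>0}\frac{\mu(-n)}{n}z^n\Big)\exp\Big(-\sum_{n>0}\frac{\mu(n)}{n}z^{-n}\Big).
\end{gather*}
Write $X_v=\Res_z\mathcal Y(v,z)$ and $X_\mu=X_{e^\mu}$. We use the following facts; see \cite{Bor} and \cite[Chapter 5]{Kac}.
\begin{enumerate}
\item[(V1)] The parity of $e^\mu$ is that of $(\mu,\mu)$. If $(\mu,\nu)\ge0$, then all coefficients of $\mathcal Y(e^\mu,z)$ and $\mathcal Y(e^\nu,z)$ supercommute.
\item[(V2)] Up to sign, the $X_{\pm\alpha_k}$ are the Chevalley generators of an integrable action of $\mf g$ by derivations. Hence $G$ acts on $V$, and $g\mathcal Y(v,z)g^{-1}=\mathcal Y(gv,z)$.
\item[(V3)] For $(\gamma,\gamma)=1$, let $h_\gamma$ be the suitably signed constant term of $\mathcal Y(e^{-\gamma},z)$. Then $X_\gamma h_\gamma+h_\gamma X_\gamma=1$. For orthonormal vectors $\gamma_k$, the $X_{\gamma_k}$ and $h_{\gamma_k}$ satisfy the Clifford relations.
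\end{enumerate}

Define the \emph{energy} of $f\otimes e^\beta$ to be $\deg f+\frac12(\beta,\beta+\kappa)$. It is preserved by $\mf g$, and by $X_\gamma$ and $h_\gamma$ for $\gamma\in W\ep\cup W\ep'$. Let $\VV=\bigoplus\VV_\beta$ be the subspace of energy zero; each $\VV_\beta$ is finite-dimensional. Let $\VV^{m,m'}$ be the sum of the $\VV_\beta$ with $\beta\in m\ep+m'\ep'+Q$.

\subsection{The complexes}
Let $i<u<j$ be nodes on the path, and put
\[
A=\operatorname{span}(e^{\ep_k}:k<i),\qquad A'=\operatorname{span}(e^{\ep'_k}:k\ge j).
\]
The vector $e^\ep$ generates a copy of $V(\omega_1)$, whose top $i$-graded piece is $A$. Dually, $e^{\ep'}$ generates the module of lowest weight $-\omega_c$, whose bottom $j$-graded piece is $A'$. Thus $P_i$ preserves $A$ and $P_j^-$ preserves $A'$. Define
\[
K^m=\{v\in\VV^{m,0}:X_{v'}v=0\text{ for all }v'\in A'\},\qquad K=\bigoplus_mK^m.
\]
Let $\FF=\FF^{ij}(g)$ be the sequence of free modules obtained by tensoring
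\begin{equation}\label{eq:F}
\cdots\to K^{-i-1}\otimes D^1A\otimes{\textstyle\bigwedge^i}A\to K^{-i}\otimes{\textstyle\bigwedge^i}A\xrightarrow{\,d_1\,}K^0\to K^1\otimes\Sym^1A^*\to\cdots
\end{equation}
with $R$. Here $D$ denotes divided powers, and $K^0$ is in homological degree $0$. For a basis $a_1,\dots,a_i$ of $A$, the map $d_1$ is $X_{ga_1}\cdots X_{ga_i}$. All the other maps are $\sum_kX_{ga_k}\otimes a_k^*$.

For the \emph{extremal} pair $(i,j)=(1,c)$, we simply have $\FF_k=K^{-k}\otimes R$ with differential $X_{ge^\ep}$.

\begin{lem}
These maps are well defined and form a complex, in which $\one$ is a cycle.
\end{lem}
\begin{proof}
By (V1) and (V2), the operators $X_{ga}$ for $a\in A$ anticommute and have square zero. They kill $\one$. It remains to see that they anticommute with $X_{v'}$ for $v'\in A'$. Over the fraction field of $R$ write $g=b^-\dot\tau b$. Since $bA=A$ and $b^-A'=A'$, we may take $g=\dot\tau$. Now apply (V1), noting that $(\tau\ep_k,\ep'_l)\ge0$ by \eqref{eq:pos}.
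\end{proof}

\begin{thm}\label{thm:main}
Let $T$ be simply-laced and star-shaped, let $i,j$ lie on different arms, and let $g$ be transversal. Then $H_k(\FF)=0$ for $k\ne0$, and $H_0(\FF)\cong R/I$ is generated by $\one$.
\end{thm}

We say in this situation that $\FF$ \emph{resolves} $R/I$. The complex is usually unbounded. But $R$ has finite global dimension, so every exact complex of projective $R$-modules is contractible. Hence $\FF$ is homotopy equivalent to any projective resolution of $R/I$. In particular it is equivalent to the complexes of \cite{NW} for the pairs considered there.

On the cell $U_\sigma$ we can extract the minimal resolution. Give $v\otimes f$ the multidegree $-\beta-\sigma\mu\in Q$, where $v\in\VV_\beta$ and $\mu\in\Lambda$ is the weight of the tensor $f$ in $A$ or $A^*$. Then $d$ is homogeneous. Write $d=d_0+d_+$, where $d_0$ is the value of $d$ at the origin $g=\dot\sigma$. Let $H$ be the homology of \eqref{eq:F} with differential $d_0$. A homogeneous splitting of that complex gives an inclusion $\iota$ of $H$, a projection $\pi$ onto $H$, and a homotopy $h$ with $1-\iota\pi=d_0h+hd_0$.

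\begin{cor}\label{cor:min}
The minimal multigraded free resolution of $R/I$ is $H\otimes R$, with differential
\begin{equation}\label{eq:hpl}
\partial=\sum_{m\ge0}\pi d_+(-hd_+)^m\iota.
\end{equation}
Only finitely many terms of this sum are nonzero.
\end{cor}
\begin{proof}
By the theorem, $H=\Tor^R(R/I,\CC)$ is finite-dimensional. The $m$-th term of \eqref{eq:hpl} is homogeneous, with entries in the $(m+1)$-st power of the maximal ideal, so it vanishes for large $m$. By the perturbation lemma \cite{Cra}, the completion of $\FF$ at the origin is homotopy equivalent to $(H\otimes\hat R,\partial)$. This complex therefore resolves $\hat R/I\hat R$. The graded statement follows by faithful flatness.
\end{proof}

\section{Gorenstein ideals from extremal nodes}\label{sec:gor}

Take $(i,j)=(1,c)$ and $Y=U_\sigma$, and put $\lambda=\lambda(\sigma)$. To $\eta\in Q$ we attach the bidegree
\[
a=-\deg_1(\sigma^{-1}\eta),\qquad b=\deg_c\eta.
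\]
Define $\mathsf p(n)$ by $\sum\mathsf p(n)q^n=\prod_{k\ge1}(1-q^k)^{-|T|-2}$, with $\mathsf p(n)=0$ for $n<0$. Consider the finite sum
\begin{equation}\label{eq:chi}
\chi(\eta)=\Big(\sum_{m,n\ge0}-\sum_{m,n<0}\Big)(-1)^{m+n}\,
\mathsf p\Big(-\tfrac{(\eta,\eta)}2-ma-nb-\lambda mn-\tbinom{m+1}2-\tbinom{n+1}2\Big).
\end{equation}

\begin{thm}\label{thm:betti}
If $\lambda=0$ then $I=R$, and if $\lambda=1$ then $I$ is a complete intersection. Suppose $\lambda\ge2$. Then $\Tor_k^R(R/I,\CC)_\eta=0$ unless
\begin{equation}\label{eq:window}
k(\lambda+1)\le a+b\le k(\lambda+1)+\lambda-1.
\end{equation}
When \eqref{eq:window} holds,
\[
\dim\Tor^R_k(R/I,\CC)_\eta=(-1)^k\chi(\eta).
\]
The ideal $I$ is Gorenstein of codimension $c$, and its last syzygy has multidegree
\[
\eta_0=\kappa-u\,\sigma\ep-(c+1-u)\ep'.
\]
\end{thm}

\begin{remark}
The double sum in \eqref{eq:chi} is the Hecke-type sum which computes the string functions of $\widehat{\mf{sl}}_2$ at level $\lambda-1$; see \cite{KP,HM}. So each Betti number is a coefficient in the product of a string function with $\prod(1-q^k)^{1-|T|}$. We will not need this interpretation.
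\end{remark}

The proof also shows that $\eta$ can occur in $\Tor_k$ only if
\begin{equation}\label{eq:support}
(\lambda-1)\Big(ka-\tbinom k2-\tfrac12(\eta,\eta)\Big)+(a-k)(b-k\lambda)\ge0.
\end{equation}
This leaves few enough multidegrees to evaluate by hand. In the following examples $\sigma=w_0$, and nodes carry their Bourbaki labels.

\subsection{$E_8$, vertices $(2,1)$}
This is the largest complex of length four in \cite{NW}. Here $\lambda=10$, and the ranges \eqref{eq:window} are $[0,9]$, $[11,20]$, $[22,31]$, $[33,42]$, $[44,53]$. In the multigrading displayed in \cite{NW}, the values of $a+b$ on the five modules are
\[
0;\qquad17,18;\qquad26,27;\qquad35,36;\qquad53,
\]
in agreement with the theorem.

\subsection{$E_6$, vertices $(1,6)$}
Here $c=5$, $\lambda=2$ and $a=b$. In the $a$-grading the resolution is
\[
0\to R(-8)\to R(-6)^{10}\to R(-5)^{16}\to R(-3)^{16}\to R(-2)^{10}\to R.
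\]
This is the familiar resolution of the ten-dimensional spinor variety. Its ideal is not licci, by \cite[Corollary 5.13]{HU}.

\subsection{$E_8$, vertices $(8,1)$}
Here $c=7$ and $\lambda=4$. We have $(\eta,\eta)=a^2-ab+\frac12b^2+(\mu,\mu)$, where $\mu$ is the $D_6$-component of $\eta$. The first half of the resolution is as follows.
\[
\begin{array}{c|l}
k&\text{ranks, with the bidegree }(a,b)\text{ as subscript}\\\hline
0&1_{(0,0)}\\
1&1_{(2,4)}\quad12_{(3,4)}\quad1_{(4,4)}\\
2&1_{(4,6)}\quad12_{(5,6)}\quad32_{(5,7)}\quad12_{(5,8)}\\
3&32_{(6,9)}\quad1_{(6,10)}\quad32_{(7,9)}\quad12_{(7,10)}\quad1_{(8,10)}
\end{array}
\]
Each entry is a trivial, vector or half-spinor representation of $\mf{so}_{12}$. The other half is obtained from $(a,b)\mapsto(16-a,22-b)$. So the Betti numbers are
\[
(1,14,57,78,78,57,14,1).
\]

\section{A pair of fermions}\label{sec:fermions}

Let $\gamma,\gamma'\in\Lambda$ be independent vectors of norm one with $(\gamma,\gamma')=\lambda\ge1$, and put $N=\lambda-1$. For integers $s,t$ let $S_{s,t}$ be a copy of $S$. It represents $S\otimes e^\beta$ with $(\beta,\gamma)=s$ and $(\beta,\gamma')=t$. Up to sign, $X_\gamma$ and $X_{\gamma'}$ are
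\[
X=\Res_zz^s\Gamma_\gamma(z)\colon S_{s,t}\to S_{s+1,t+\lambda},\qquad
X'=\Res_zz^t\Gamma_{\gamma'}(z)\colon S_{s,t}\to S_{s+\lambda,t+1}.
\]
They raise the degree by $-s-1$ and $-t-1$ respectively, and they commute up to sign. By (V3), $\ker X=\im X$ and $\ker X'=\im X'$. Define subquotients of $S_{s,t}$ by
\[
H_{s,t}=\frac{\ker X\cap\ker X'}{\im XX'},\qquad H'_{s,t}=\frac{\ker XX'}{\ker X+\ker X'},
\]
and write $[n]$ for the part of degree $n$. Note that $H$ is the homology of $X$ acting on $\ker X'$.

Since $X$ and $X'$ are exact, each induces an isomorphism $H'\to H$. Composing one with the inverse of the other gives
\begin{equation}\label{eq:period}
H_{s,t}[n]\cong H_{s-N,t+N}[n+t-s+N],
\end{equation}
and the same holds for $H'$.

\begin{prop}\label{prop:fermions}
Suppose $H_{s,t}[n]\ne0$. If $\lambda=1$ then $s=t$. If $\lambda\ge2$ then
\[
0\le s+t\le N\qquad\text{and}\qquad Nn+st\ge0.
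\]
\end{prop}

This concentration of homology is known in conformal field theory, as part of the ``butterfly resolution'' \cite{DQ,FS}. We give a direct proof. It uses the parafermion currents and a relation of the type introduced in \cite{LW}.

\begin{proof}
If $\lambda=1$ and $s\ne t$, then iterating \eqref{eq:period} in one direction makes the degree negative. So assume $\lambda\ge2$. The plane spanned by $\gamma,\gamma'$ is then nondegenerate. Its orthogonal complement contributes a tensor factor of $S$ on which $X$ and $X'$ act trivially. We may therefore replace $\Lambda_\CC$ by this plane.

\emph{Two currents.} Let $\gamma(0)=s$ and $\gamma'(0)=t$ on $S_{s,t}$, and put $\mu[z]=\sum_{n\in\mathbb Z}\mu(n)z^{-n}$. Colons mean that the $\mu(n)$ with $n\ge0$ are applied first. The vector $\nu=(\gamma-\gamma')/N$ satisfies $(\nu,\gamma)=-1$, $(\nu,\gamma')=1$ and $(\nu,\nu)=-2/N$. Define
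\begin{align*}
E(z)&=\textstyle\sum E_kz^{-k}=\no{\gamma[z]\Gamma_\nu(z)},&E_k&\colon S_{s,t}\to S_{s-1,t+1},\\
F(z)&=\textstyle\sum F_kz^{-k}=\no{\gamma'[z]\Gamma_{-\nu}(z)},&F_k&\colon S_{s,t}\to S_{s+1,t-1}.
\end{align*}
Both $E_k$ and $F_k$ lower the degree by $k$.

On normal ordering, we find that $XE(\zeta)$ and $-\zeta^{-1}E(\zeta)X$ are the residues in $z$ of the expansions, for $|z|>|\zeta|$ and $|z|<|\zeta|$ respectively, of
\[
\frac{z^s}{z-\zeta}\no{\Big(\gamma[\zeta]-\frac\zeta{z-\zeta}\Big)\Gamma_\gamma(z)\Gamma_\nu(\zeta)}.
\]
Their difference is the residue at $z=\zeta$. This is zero, because $\zeta\partial_\zeta(\zeta^s\Gamma_\gamma(\zeta))=\zeta^s\no{\gamma[\zeta]\Gamma_\gamma(\zeta)}$. Similarly
\[
X'E(\zeta)=-\zeta E(\zeta)X'=\Res_zz^t\no{\big((z-\zeta)\gamma[\zeta]-\lambda\zeta\big)\Gamma_{\gamma'}(z)\Gamma_\nu(\zeta)}.
\]
So the $E_k$ act on $H$ and on $H'$. By symmetry so do the $F_k$.

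\emph{A relation between the currents.} Normal ordering also gives
\[
F(z)E(\zeta)=(1-\zeta/z)^{2/N}\Theta,\qquad E(\zeta)F(z)=(1-z/\zeta)^{2/N}\Theta,
\]
expanded in powers of $\zeta/z$ and $z/\zeta$ respectively, where
\[
\Theta=\no{\Big(\frac{Nz\zeta}{(z-\zeta)^2}+\frac{z\gamma[\zeta]-\zeta\gamma'[z]}{z-\zeta}+\gamma'[z]\gamma[\zeta]\Big)\Gamma_{-\nu}(z)\Gamma_\nu(\zeta)}.
\]
Let $\theta(x)$ be the degree-preserving part of $\Theta$ on $S_{s,t}[n]$. It is a rational function of $x=\zeta/z$, with poles only at $0$, $1$ and $\infty$.

To expand it at $x=1$, put $z=e^{-y/2}\rho$ and $\zeta=e^{y/2}\rho$. Then $\Gamma_{-\nu}(z)\Gamma_\nu(\zeta)$ becomes $\exp\big(y(\nu[\rho]-\nu(0))+O(y^3)\big)$ inside the colons. With all fields evaluated at $\rho$, we obtain
\[
\Theta=\frac N{y^2}+\frac{t-s}y-\frac N{12}+\frac{1-\rho\partial_\rho}2(\gamma+\gamma')+\no{\gamma\gamma'-\frac N2\nu^2}+\frac N2\nu(0)^2+O(y).
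\]
The tensor $\gamma\gamma'-\frac N2\nu^2=(2\lambda\gamma\gamma'-\gamma^2-\gamma'^2)/2N$ is $(\lambda+1)/2$ times the inverse of the bilinear form on the plane. So the degree-preserving part of the normally ordered term is $(\lambda+1)n+st-\frac N2\nu(0)^2$. It follows that
\begin{equation}\label{eq:theta}
\theta(x)=\frac{Nx}{(1-x)^2}+\frac{(t-s)x}{x-1}+\theta_1(x),\qquad\theta_1(1)=s(t+1)+(\lambda+1)n,
\end{equation}
where $\theta_1$ is a Laurent polynomial.

\emph{The first inequality.} Fix $r$, and suppose that $H_{s,t}\ne0$ for some $s,t$ with $s+t=r$. Among these choose a nonzero class $v$ of least degree $n$. Minimality and \eqref{eq:period} force $|t-s|\le N$, so we may also take $t-s$ as large as possible in this degree. Then $E_kv=0$ for $k\ge0$, and $F_kv=0$ for $k>0$.

The first of these conditions says that $\theta(x)v$ vanishes at $x=0$. The second says that it is regular at $x=\infty$. The two scalar terms in \eqref{eq:theta} have both properties, so $\theta_1(x)v=0$. Hence $s(t+1)=-(\lambda+1)n\le0$, and
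\[
|r+1|=|s+(t+1)|\le|s-(t+1)|\le N+1.
\]
Thus $-N-2\le r\le N$. The same argument applies to $H'$. If $H$ is nonzero for the value $r$, then $H'$ is nonzero for the value $r-N-2$. Therefore $0\le r\le N$.

\emph{The second inequality.} The number $Nn+st$ is unchanged by \eqref{eq:period}, so assume $|t-s|\le N$. If $s,t\ge0$ there is nothing to prove. By symmetry suppose $s<0$, so that $t\le N$. A vector in $\ker X$ is in the image of $S_{s-1,t-\lambda}$, so its degree is at least $-s$. Hence $Nn+st\ge-s(N-t)\ge0$.
\end{proof}

\section{Proof of acyclicity}\label{sec:proof}

The tool from commutative algebra is a version of the acyclicity lemma for complexes of infinite rank, in the spirit of \cite{Fox}. The \emph{fiber} of a complex $\FF$ at a prime $\mf p$ is $\FF\otimes k(\mf p)$.

\begin{lem}\label{lem:flat}
Let $\FF$ be a complex of projective $R$-modules, not necessarily bounded.
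\begin{enumerate}
\item If all fibers are exact, then $\FF$ is exact.
\item Suppose that all fibers are exact in degrees $>c$, and that the fibers at primes of height $<c$ are exact. Then $H_k(\FF)=0$ for $k>0$, and every associated prime $\mf p$ of $H_0(\FF)$ has height $c$. At a prime of height $c$, the socle of $H_0(\FF)_{\mf p}$ is $H_c(\FF\otimes k(\mf p))$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose all fibers are exact in degrees $\ge n$. We claim that $\FF\otimes M$ is exact in these degrees for every finitely generated $M$. By Noetherian induction we may take $M=R/\mf p$ and assume the claim for its proper quotients. Each nonzero element of $R/\mf p$ then acts injectively on $H_k(\FF\otimes R/\mf p)$ for $k\ge n$. So this module embeds in $H_k(\FF\otimes k(\mf p))=0$. The claim gives (1), and shows in (2) that the homology is bounded above.

Suppose $H_{k'}(\FF)=0$ for all $k'>k$, and let $\mf p$ have height $h$. Tensoring $\FF_{\mf p}$ with the Koszul complex on a regular system of parameters identifies the socle of $H_k(\FF)_{\mf p}$ with $H_{k+h}(\FF\otimes k(\mf p))$. If $\mf p$ is associated to $H_k(\FF)$, this is nonzero, so $h\ge c\ge k+h$. This proves (2).
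\end{proof}

\subsection{The fibers for the extremal pair}
Until \S\ref{sec:push} we take $(i,j)=(1,c)$. For $\tau\in W$, put $\gamma=\tau\ep$ and $\lambda=\lambda(\tau)=(\gamma,\ep')$. Let $C_\tau$ be the complex $(K,X_\gamma)$.

Suppose $g=b^-\dot\tau b$ over $k(\mf p)$, with $b^-\in U^-$. Then $b^-$ preserves $K$, and $b$ rescales $e^\ep$. So the fiber of $\FF$ at $\mf p$ is isomorphic to $C_\tau\otimes k(\mf p)$, by a map fixing $\one$.

\begin{prop}\label{prop:fiber}
The homology of $C_\tau$ is finite-dimensional and lies in degrees $0,\dots,c$. It is zero if $\lambda=0$, and the class of $\one$ is nonzero if $\lambda>0$. If $\lambda=1$, then $C_\tau\cong C_w$ and $\dim H_c(C_\tau)\le1$.
\end{prop}
\begin{proof}
If $\lambda=0$, then $h_\gamma$ preserves $K$ by (V1), and it is a contracting homotopy.

Let $\lambda>0$. The homology at the lattice vector $\beta$ lies in homological degree $k=-(\beta,\kappa)$. In the notation of \S\ref{sec:fermions} with $\gamma'=\ep'$, it equals $H_{s,t}[n]$, where
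\[
s=(\beta,\gamma),\qquad t=(\beta,\ep'),\qquad n=-\tfrac12(\beta,\beta+\kappa).
\]
The vector $e^{-\gamma-\ep'}$ has energy $\lambda>0$, so $\VV_{-\gamma-\ep'}=0$. Hence $\one$ is not a boundary.

\emph{The case $\lambda=1$.} We first show that $\gamma\in W_c\ep_c$, which gives $C_\tau\cong C_w$. After applying $W_c$ we may assume that $(\gamma,\alpha_m)\ge0$ for all $m\ne c$. So it suffices to prove the following for $1\le k\le c$: if $\mu\in W\ep$ has $\deg_k(\ep-\mu)=1$ and $(\mu,\alpha_m)\ge0$ for all $m\ne k$, then $\mu=\ep_k$.

Since $\mu\neq\ep$ we have $(\mu,\alpha_k)<0$. Since $\ep-s_k\mu$ is a nonnegative sum of roots, $s_k\mu=\mu+\alpha_k$. The support of $\ep-s_k\mu$ now avoids $k$. If it is nonempty, it is connected and contains the node $1$. For $k=1$ this gives $s_1\mu=\ep$. For $k>1$ it gives $\deg_{k-1}(\ep-s_k\mu)=(s_k\mu,\alpha_k)=1$, and $s_k\mu$ satisfies the hypothesis for $k-1$. The claim follows by induction.

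Now let $\gamma=\ep_c$. By Proposition~\ref{prop:fermions}, homology occurs only when $(\beta,\delta)=0$. Write $\beta=\sum b_l\ep_l+\beta_1$ with $\beta_1$ orthogonal to all $\ep_l$. The form on $\delta^\perp$ is positive semidefinite with radical spanned by $\delta$. The energy of $f\otimes e^\beta$ is
\[
\deg f+\sum\tbinom{b_l+1}2+\tfrac12(\beta_1,\beta_1).
\]
This is zero only if $f$ is constant, each $b_l$ is $0$ or $-1$, and $\beta_1$ is a multiple of $\delta$. Since $\beta$ does not involve $\ep'$, we get $\beta_1=0$. The condition $X_{\ep'}e^\beta=0$ forces $b_c=0$. So the homology is a subquotient of a space with $\binom ck$ basis vectors in degree $k$.

\emph{The case $\lambda\ge2$.} The plane spanned by $\gamma,\ep'$ is indefinite, so its real orthogonal complement is positive definite. Use the subscripts $\parallel$ and $\perp$ for the two projections. Suppose $\beta$ contributes to the homology. Put $\xi=\beta+\kappa/2$ and $r=s+t$. Then $2n+(\xi,\xi)=(c+1)/4$. By Proposition~\ref{prop:fermions},
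\begin{align*}
2n+(\xi_\parallel,\xi_\parallel)&=2n+\frac{(r+1)^2}{2(N+2)}-\frac{(t-s)^2}{2N}\\
&=\frac{2(Nn+st)}N+\frac{2r(N-r)+N}{2N(N+2)}\ \ge\ \frac1{2(\lambda+1)}.
\end{align*}
Since $\kappa_\parallel=(\gamma+\ep')/(\lambda+1)$, we have $(\kappa_\perp,\kappa_\perp)=c+1-\frac2{\lambda+1}$. Therefore
\begin{equation}\label{eq:ball}
(\xi_\perp,\xi_\perp)\le\tfrac14(\kappa_\perp,\kappa_\perp).
\end{equation}
The homological degree is $k=\frac{c+1}2-\frac{r+1}{\lambda+1}-(\xi_\perp,\kappa_\perp)$. By \eqref{eq:ball} and the Cauchy--Schwarz inequality,
\[
-\frac r{\lambda+1}\le k\le c+1-\frac{r+2}{\lambda+1}.
\]
As $0\le r\le\lambda-1$, this means $0\le k\le c$.

Finally, \eqref{eq:ball} leaves finitely many cosets $\beta+\mathbb Z\gamma+\mathbb Z\ep'$. Each contains at most one vector that does not involve $\ep'$ and has $0\le r\le N$. So the homology is finite-dimensional.
\end{proof}

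\begin{lem}\label{lem:homotopy}
Every element of $J$ acts on $\FF$ by a null-homotopic map.
\end{lem}
\begin{proof}
Let $p\in R$ be the coefficient of $e^\ep$ in $ge^\ep$. By (V1), the operator $h_\ep$ preserves $K$ and commutes with $U^-$. Over the fraction field of $R$ write $ge^\ep=f\,b^-e^{\tau\ep}$, with $f$ a scalar and $b^-\in U^-$. If $\tau\ep=\ep$, then $dh_\ep+h_\ep d=f=p$ by (V3). Otherwise $(\tau\ep,-\ep)\ge0$, and $dh_\ep+h_\ep d=0=p$.

Let $L_c\subset G$ be generated by the root subgroups for $\pm\alpha_k$ with $k\ne c$. It fixes $e^{\ep'}$, so $\FF(lg)\cong\FF(g)$ for $l\in L_c$. The top $c$-graded piece of $V(\omega_1)$ is an irreducible $L_c$-module. Hence the $L_c$-translates of $p$ generate $J$.
\end{proof}

\subsection{Acyclicity for the extremal pair}
\begin{proof}[Proof of Theorem~\ref{thm:main} for $(i,j)=(1,c)$]
\emph{Step 1: nonnegative degrees.} By Proposition~\ref{prop:fiber} and Lemma~\ref{lem:flat}, $H_k(\FF)=0$ for $k>0$, and the associated primes of $M=H_0(\FF)$ have height $c$. Since $JM=0$, they are generic points of $Z$. There $J=I$, so $IM=0$.

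At a generic point $\mf p$ of $Z$, the vector space $M_{\mf p}$ is isomorphic to $H_c(C_w)\otimes k(\mf p)$. It has dimension at most one and contains $\one\ne0$. So $M$ is a submodule of the total quotient ring of $R/I$, with $\one$ corresponding to $1$.

For every prime $\mf q\supseteq I$ we have $\one\notin\mf qM_{\mf q}$, because $\one$ is nonzero in the homology of the fiber. If $(R/I)_{\mf q}$ is a discrete valuation ring, this forces $M_{\mf q}=(R/I)_{\mf q}$. Since $R/I$ is normal, $M=R/I$.

\emph{Step 2: negative degrees on a cell.} Let $Y=U_\sigma$. Let $\FF_{\le n}$ be the subcomplex spanned by the generators whose multidegree $\eta$ has $\deg_u\eta\le n$. The roots other than $\alpha_u$ span a positive definite lattice, so $\FF_{\le n}/\FF_{\le n-1}$ has finite rank in each homological degree. By Proposition~\ref{prop:fiber} there is an $n_0$ such that its fiber at the origin is exact for $|n|\ge n_0$.

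A complex of finitely generated graded free modules is the sum of a minimal complex and a contractible one. So these quotients are contractible for $|n|\ge n_0$. In particular $\FF/\FF_{\le n_0}$ is exact.

We claim that $\FF'=\FF_{\le-n_0}$ is exact too. In finite type this is immediate, since each $K^m$ is finite-dimensional. In general it suffices to treat the fiber $C'\subset C$ of $\FF'\subset\FF$ at a prime $\mf p$. Form $C^\Pi$ from $C$ by replacing the direct sum over $n$ with the product, in each homological degree.

The graded dual of $\VV^{m,0}$ is also integrable. So the matrices of elements of $G$ have finitely many nonzero entries in each row as well as in each column. The isomorphism $C\cong C_\tau\otimes k(\mf p)$ therefore extends to the products. Since $C_\tau$ is graded and has finite-dimensional homology, $C\to C^\Pi$ is a quasi-isomorphism.

The differential changes $n$ by a bounded amount. Hence the exact complex $C^\Pi/C$ is the direct sum of two complexes, one for $n\to+\infty$ and one for $n\to-\infty$. The second is $\hat C'/C'$, where $\hat C'=\varprojlim C'/C_{\le n}$. This is the limit of a surjective system of exact complexes, so it is exact. Thus $C'$ is exact, and the claim follows from Lemma~\ref{lem:flat}(1).

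So $\FF$ is quasi-isomorphic to $\FF_{\le n_0}/\FF_{\le-n_0}$. This complex has terms of finite rank, and its minimal summand lies in degrees $0,\dots,c$. This proves the theorem on cells. It also shows that
\begin{equation}\label{eq:H0}
H_0(C_\tau)=\CC\one\qquad\text{whenever }\lambda(\tau)>0.
\end{equation}

\emph{Step 3: arbitrary transversal $g$.} By Step 1 there is a chain map $\phi$ from a projective resolution of $R/I$ to $\FF$ that sends $1$ to $\one$. By Lemma~\ref{lem:flat}(1), it suffices to show that $\phi$ is a quasi-isomorphism on each fiber. Off $Z$ both fibers are exact.

Let $\mf p\in Z$, and let $\hat R$ be the completion of $R_{\mf p}$. Choose a coefficient field and apply the perturbation lemma, as in \eqref{eq:hpl}. By Proposition~\ref{prop:fiber} and \eqref{eq:H0}, the completion of $\FF_{\mf p}$ is homotopy equivalent to a minimal complex of finite free modules
\[
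\mathbb M\colon0\to M_c\to\dots\to M_1\to M_0=\hat R.
\]
Its homology is killed by $J$, which has height $c$. So $\mathbb M$ is acyclic \cite{BE73}, and $H_0(\mathbb M)$ has codimension $c$. The map $\phi$ induces a surjection $\hat R/I\hat R\to H_0(\mathbb M)$. The source is a domain by normality, and it has the same dimension as the target, so this is an isomorphism. Thus the completion of $\phi$ is a homotopy equivalence, and $\phi$ is a quasi-isomorphism on the fiber.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:betti}]
We now know that $\Tor^R(R/I,\CC)=H(C_\sigma)$. This is zero if $\lambda=0$. If $\lambda=1$ it is isomorphic to $H(C_w)$. On the cell $U_w$ the ideal is generated by the $c$ variables, so $I$ is a complete intersection.

Let $\lambda\ge2$ and $\gamma=\sigma\ep$. The part of $C_\sigma$ of multidegree $\eta$ and homological degree $k$ lies at $\beta=-\eta-k\gamma$. There
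\[
s=a-k,\qquad t=b-k\lambda,\qquad n=ka-\tbinom k2-\tfrac12(\eta,\eta).
\]
Proposition~\ref{prop:fermions} now gives \eqref{eq:window} and \eqref{eq:support}. At most one $k$ satisfies \eqref{eq:window}, so it remains to compute the Euler characteristic.

The value of $\mathsf p$ in \eqref{eq:chi} is the dimension of $\VV_{-\eta+m\gamma+n\ep'}$. For fixed $m$ these spaces form a finite exact complex under $X_{\ep'}$. The kernel at $n=0$ thus has dimension
\[
\sum_{n\ge0}(-1)^n\dim\VV_{-\eta+m\gamma+n\ep'}=-\sum_{n<0}(-1)^n\dim\VV_{-\eta+m\gamma+n\ep'}.
\]
Use the first expression for $m\ge0$ and the second for $m<0$. The Euler characteristic is then $\chi(\eta)$.

For any $\beta\in\Lambda$, define $\tilde\chi(\beta)$ by the same double sum of the numbers $\dim\VV_{\beta+m\gamma+n\ep'}$. Since $X_\gamma$ and $X_{\ep'}$ are exact, adding $\gamma$ or $\ep'$ to $\beta$ changes the sign of $\tilde\chi$. Also $\dim\VV_\beta=\dim\VV_{-\kappa-\beta}$. The substitution $(m,n)\mapsto(-1-m,-1-n)$ then gives $\tilde\chi(\gamma+\ep'-\kappa-\beta)=-\tilde\chi(\beta)$. Together these show that $\chi(\eta_0-\eta)=(-1)^c\chi(\eta)$.

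At $\eta_0$ we have $a+b=(c+1)(\lambda+1)-2$. So $\eta\mapsto\eta_0-\eta$ exchanges the ranges \eqref{eq:window} for $k$ and $c-k$. Hence $\Tor_c$ is one-dimensional, of multidegree $\eta_0$.
\end{proof}

\subsection{Acyclicity for the other pairs}\label{sec:push}
We pass to arbitrary $i<u<j$ by a direct image, as in the Kempf--Lascoux--Weyman method \cite{Wey}. The symbols $Z$ and $\lambda$ now refer to the pair $(i,j)$.

\begin{proof}[Proof of Theorem~\ref{thm:main} in general]
Let $\tilde Y=Y\times\PP(A)\times\PP(A')$, with points $(y,[v],[v'])$ and projection $\varpi$ to $Y$. Let $\mathcal K^m\subset\VV^{m,0}\otimes\OO$ be the kernel of $X_{v'}$. Let $\tilde\FF$ be the complex with terms $\mathcal K^m\otimes\OO_{\PP(A)}(m)$ and differential $X_{gv}$.

Let $L=SL(A)$ and $L'=SL(A')$ be the subgroups of $G$ belonging to the path nodes $k<i$ and $k>j$. Pull $\tilde\FF$ back along the smooth surjection
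\[
Y\times L\times L'\to\tilde Y,\qquad(y,l,l')\mapsto(y,[le^\ep],[l'e^{\ep'}]).
\]
After conjugating by $l'$ we obtain $\FF^{1c}(\tilde g)$, where $\tilde g=l'^{-1}gl$. This family is transversal, since $\mf b+\operatorname{Lie}L$ is $L$-stable and $\mf b^-+\operatorname{Lie}L'$ is $L'$-stable. So $\tilde\FF$ resolves $\OO_{\tilde Z}$, for a reduced subscheme $\tilde Z\subset\tilde Y$ with rational singularities.

The fiber of $\tilde Z$ over a point in the stratum of $\tau$ is isomorphic to a closed torus-stable subset of $\PP(A)\times\PP(A')$. Its fixed points are the pairs $([e^{\ep_k}],[e^{\ep'_l}])$ with $(\tau\ep_k,\ep'_l)>0$. These inner products are nonnegative, and
\[
\sum_{k<i,\ l\ge j}(\tau\ep_k,\ep'_l)=\deg_j(\omega_i-\tau\omega_i)=\lambda(\tau).
\]
So the fiber is nonempty exactly over $Z$. It is a single point when $\lambda(\tau)=1$, because a closed torus-stable set of positive dimension has at least two fixed points.

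At a generic point of $\tilde Z$, the element $\tilde g$ lies in the stratum of $s_c\cdots s_1$, and therefore $\lambda=1$. Also $\lambda=1$ on a dense open subset of $Z$. Thus $\tilde Z\to Z$ is proper and birational. Both have rational singularities, so $R\varpi_*\tilde\FF\simeq\OO_Z$.

It remains to identify $R\varpi_*\tilde\FF$ with $\FF^{ij}(g)$. By (V3), $\VV$ is a graded free module over $\bigwedge A'$. So on $\PP(A')$ the operator $X_{v'}$ is a sum of Koszul differentials, and $\mathcal K^m$ is a sum of bundles $\Omega^e(e)$ with $0\le e<\dim A'$. These have no higher cohomology. The direct image of $\mathcal K^m$ along $\PP(A')$ is therefore $K^m\otimes\OO$.

If $i=1$ we are done. Otherwise we must push forward the complex with terms $K^m\otimes\OO(m)$ on $\PP(A)$. Contract the \v Cech complex of each $\OO(m)$ onto its cohomology, and apply the perturbation lemma. The groups $H^0$ and $H^{i-1}$ give the two strands of \eqref{eq:F}, with the stated maps.

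The only possible map between the strands goes from $K^{-i}$ to $K^0$. It is a universal scalar times $X_{ga_1}\cdots X_{ga_i}$. The scalar is nonzero: if $K$ is replaced by the free module $\bigwedge A$, the complex on $\PP(A)$ is the exact Koszul complex. After rescaling we obtain $\FF^{ij}(g)$, and the generator $\one$ is preserved throughout.
\end{proof}

\section{The remaining bigradings}\label{sec:rest}

We now allow $T$ to be any diagram as in \S2.1, and keep $g$ transversal. The antiautomorphism of $G$ that exchanges the positive and negative root subgroups preserves transversality and exchanges the roles of $i$ and $j$. So we may order the pair as we like. The first case is classical.

\begin{prop}\label{prop:EN}
Suppose that the component of $T\setminus\{j\}$ containing $i$ is a chain $1,\dots,j-1$ of type $A$, joined to $j$ at $j-1$, and that $\langle\alpha_{j-1},\alpha_j^\vee\rangle=-1$. Let $\varphi$ be the $j\times i$ block of $g$ on $V(\omega_1)$ that maps the top $i$-graded piece to the top $j$-graded piece. Then the Eagon--Northcott complex of $\varphi$ resolves $R/I$.
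\end{prop}
\begin{proof}
The top $j$-graded piece of $V(\omega_i)$ is the $i$-th exterior power of that of $V(\omega_1)$. So the maximal minors of $\varphi$ generate $J$. By Lemma~\ref{lem:schubert}, $J$ is the unit ideal or has the generic codimension $j-i+1$. The complex is therefore acyclic, and $R/J$ is Cohen--Macaulay \cite{EN}. It is generically reduced by the same lemma, so $J=I$.
\end{proof}

This covers all pairs in types $A_n$, $C_n$ and $G_2$. It also covers all pairs on a simply-laced star-shaped diagram that do not lie on different arms. In finite type, two cases are left:
\begin{itemize}
\item $B_n$, with $i=n$ and $j\le n-2$;
\item $F_4$, with $i$ short and $j$ the long extremal node.
\end{itemize}
Here $G$ is the fixed subgroup of a diagram automorphism of a group $\tilde G$ of type $D_{n+1}$ or $E_6$. Lift $i,j$ to nodes $\tilde\imath,\tilde\jmath$ of $\tilde G$. These lie on different arms.

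\begin{prop}
In these two cases, the complex $\FF^{\tilde\imath\tilde\jmath}(g)$ constructed from $\tilde G$ resolves $R/I$.
\end{prop}
\begin{proof}
The weight $\omega_{\tilde\imath}$ restricts to $\omega_i$. The node $\tilde\jmath$ is fixed by the automorphism, so the $\tilde\jmath$-grading restricts to the $j$-grading. Hence the two functions $\lambda$ agree on $W$, and $Z$ is the preimage of the corresponding subvariety $\tilde Z\subset\tilde G$. The two paths have the same number $m$ of nodes, so $Z$ and $\tilde Z$ both have codimension $m$, unless $Z$ is empty.

Apply Theorem~\ref{thm:main} to the identity map of $\tilde G$. Since $\tilde Z$ is Cohen--Macaulay, the resulting complex is homotopy equivalent to a projective resolution of length $m$. Its pullback to $Y$ remains acyclic by \cite{BE73}, and it resolves a Cohen--Macaulay quotient $R/I'$ supported on $Z$.

The generators of $J$ are restrictions of functions vanishing on $\tilde Z$, so $J\subseteq I'\subseteq I$. The path from $i$ to $j$ runs from short roots to long ones, so $J=I$ generically by Lemma~\ref{lem:schubert}(2). Thus $R/I'$ is reduced, and $I'=I$.
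\end{proof}

Together with Theorem~\ref{thm:main} and Proposition~\ref{prop:EN}, this gives a free resolution for every pair of nodes of every complex simple Lie algebra.

\end{document}
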